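\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rst}{Result}
\renewcommand*{\therst}{\Alph{rst}}

\title{Uniform Lipschitz Estimates in Arbitrary Bumpy Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider divergence form elliptic systems with bounded measurable periodic coefficients and zero Dirichlet data on the boundary of an arbitrary open set. We prove that the boundary Lipschitz estimate holds uniformly down to the period $\e$ if and only if it holds for the homogenized system, and that it survives any roughening of the boundary at scale $\e$ which keeps local capacities comparable. No flatness, connectedness or thickness is assumed. For scalar equations the two best constants are comparable, by a factor independent of the set. For systems each is bounded by a fixed power of the other, and we show that a linear bound is false in every dimension $d\geq3$.
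\end{abstract}

\section{Introduction}

We study the boundary regularity of solutions to the elliptic system
\begin{equation}\label{sys}
\left\{\begin{array}{rll}
-\nabla\cdot A(x/\e)\nabla u^\e&=f+\nabla\cdot F,&x\in\Omega^\e\cap B(0,1),\\
u^\e&=0,&x\in\partial\Omega^\e\cap B(0,1).
\end{array}\right.
\end{equation}
Here $A$ is periodic and $\Omega^\e$ is any open subset of $\R^d$. It need not lie above a graph or be flat at any scale, and its complement may have empty interior. We ask when the solutions are Lipschitz down to the scale $\e$, with a constant independent of $\e$.

Avellaneda and Lin \cite{AL} proved such an estimate in a fixed $C^{1,\nu}$ domain. Kenig and Prange \cite{KP1} obtained it above the graph $x_d=\e\psi(x'/\e)$ of any bounded $\psi\in C^{1,\nu}$, and later \cite{KP2}, in averaged form, for bounded Lipschitz $\psi$. The most general result for systems that we know of is due to Zhuge \cite{Z}. He allows any behavior below the scale $\e$, provided that in balls of radius $r\geq\e$ the boundary lies in a slab of width $2r\zeta(r,\e/r)$, where $\zeta^\sigma$ satisfies a Dini condition for some $\sigma<1/2$. See \cite{HPZ} for related results on fluids.

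Less is known without flatness. For scalar equations, Zhuge \cite{Z} treats domains which are convex above the scale $\e$ by the maximum principle. For random coefficients, Josien, Raithel and Sch\"affner \cite{JRS} study plane sectors, and Bella, Fischer, Josien and Raithel \cite{BFJR} study scalar equations in convex polytopes. In Lipschitz domains, Kenig and Shen \cite{KS} and Shen and Zhuge \cite{SZ} bound nontangential maximal functions in $L^p$.

The Lipschitz estimates quoted above rest on the decay of an excess, directly or through a barrier. They therefore need a model geometry in which homogenized solutions are better than Lipschitz. We show that no such margin is needed. In every open set, the Lipschitz estimate for the homogenized system is both necessary and sufficient.

\subsection{Framework}

Fix $d\geq2$, $N\geq1$ and $\lambda>0$. The class $\mathcal A$ consists of the real, measurable, $\Z^d$-periodic $A=(A^{\alpha\beta}_{ij})$ such that
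\[
A(y)\xi\cdot\xi\geq\lambda|\xi|^2,\qquad |A(y)\xi|\leq\lambda^{-1}|\xi|\qquad\text{for all }\xi\in\R^{dN}.
\]
Let $\overline A$ be the homogenized matrix. For $0<\e\leq1$ put $L_\e=-\nabla\cdot A(x/\e)\nabla$ and $L_0=-\nabla\cdot\overline A\nabla$. For an open set $\Omega\neq\R^d$, write
\[
E=\R^d\setminus\Omega,\qquad\delta(x)=\dist(x,E),\qquad\|u\|_{x,r}=\Bigl(\fint_{B(x,r)}|u|^2\Bigr)^{1/2}.
\]
Let $L\in\{L_0,L_\e\}$. We say that $u\in L^2(B)\cap H^1_{loc}(B)$ \emph{solves $Lu=f+\nabla\cdot F$ in the ball $B$ relative to $\Omega$} if the equation holds weakly in $\Omega\cap B$ and $\eta u\in H^1_0(\Omega)$ for all $\eta\in C_c^\infty(B)$. When $f=F=0$, we call $u$ an \emph{$(L,\Omega)$-solution} in $B$.

The \emph{Lipschitz constant} $K_\e(L,\Omega)$ is the least $K\geq1$ such that
\begin{equation}\label{defK}
\|u\|_{x,r}\leq K\,\frac rR\,\|u\|_{x,R}
\end{equation}
for all $x\in E$, all $\e\leq r\leq R\leq1$ and all $(L,\Omega)$-solutions $u$ in $B(x,R)$. It is at most $\e^{-1-d/2}$. It controls the averages of $\nabla u$ at all points (Proposition \ref{propgrad}).

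For a compact set $S$, let $\capa_\e(S)$ be the minimum of $\int|\nabla q|^2+\e^{-2}q^2$ over the $q\in H^1(\R^d)$ equal to $1$ quasi everywhere (q.e.) on $S$. Let $M\geq1$. Two open sets $\Omega,\Omega'$ with complements $E,E'$ are \emph{$(\e,M)$-close} if $E$ and $E'$ are at Hausdorff distance at most $M\e$, if
\begin{equation}\label{close}
\capa_\e\bigl(E\cap\overline B(x,\e)\bigr)\leq M\capa_\e\bigl(E'\cap\overline B(x,M\e)\bigr)\qquad\text{for all }x\in\R^d,
\end{equation}
and if \eqref{close} also holds with $E$ and $E'$ exchanged. Only the scale $\e$ is involved. Every open set is $(\e,1)$-close to itself. Every open set lying between $\{x_d>M_0\e\}$ and $\{x_d>0\}$ is close to the half-space, with $M=M(d,M_0)$.

\subsection{Outline of the main results}

\begin{rst}[Systems, Theorem \ref{theosys} and Proposition \ref{propgrad}]\label{rstA}
There exist $p=p(d,N,\lambda)$ and $C=C(d,N,\lambda,M)$ such that for all $A\in\mathcal A$, all $0<\e\leq1$ and all $(\e,M)$-close open sets $\Omega$ and $\Omega^\e$,
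\[
K_\e(L_\e,\Omega^\e)\leq CK_\e(L_0,\Omega)^p,\qquad K_\e(L_0,\Omega)\leq CK_\e(L_\e,\Omega^\e)^p.
\]
Moreover, for $|x|\leq1/2$ and $\e\leq r\leq1/8$, every solution of \eqref{sys} satisfies
\begin{equation}\label{mainest}
\|\nabla u^\e\|_{x,r}\leq CK_\e(L_0,\Omega)^p\bigl\{\|u^\e\|_{L^2(B(0,1))}+\|f\|_{L^{d+\kappa}(B(0,1))}+[F]_{C^{0,\beta}(B(0,1))}\bigr\},
\end{equation}
where $C$ now also depends on $\kappa>0$ and $\beta\in(0,1)$.
\end{rst}

For a single equation we obtain the optimal form of this statement.

\begin{rst}[Equations, Theorem \ref{theoscal}]\label{rstB}
If $N=1$, Result \ref{rstA} holds with $p=1$:
\[
C^{-1}K_\e(L_0,\Omega)\leq K_\e(L_\e,\Omega^\e)\leq CK_\e(L_0,\Omega),\qquad C=C(d,\lambda,M).
\]
\end{rst}

\begin{rst}[Sharpness, Theorem \ref{theocounter}]\label{rstC}
If $d\geq3$ and $N=2$, Result \ref{rstA} is in general false with $p=1$, even for smooth $A$ and $\Omega^\e=\Omega$.
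\end{rst}

\subsection{Comments and strategy of proof}

\begin{description}
\item[bumpy half-spaces] When $\Omega$ is a half-space, $K_\e(L_0,\Omega)\leq C$ by classical theory, and \eqref{mainest} gives the Lipschitz estimates of \cite{KP1,KP2}. For unbounded $\psi$ we get a necessary and sufficient condition (Corollary \ref{corpoint}). For equations we also find the exact dependence of the constant on the amplitude of $\psi$ (Corollary \ref{coramp}).
\item[no hypothesis on the set] With $\Omega^\e=\Omega$, Results \ref{rstA} and \ref{rstB} apply to every open set, and their constants depend only on $d$, $N$ and $\lambda$.
\item[capacity] Condition \eqref{close} cannot be omitted. If $E=\{x_d\leq0\}$ is replaced by $E\cap\e\Z^d$, constants become solutions and $K_\e\geq1/\e$.
\item[what is left open] We do not determine the best $p$ for systems, nor whether $p=1$ is possible for systems when $d=2$. Whether $K_\e(L_0,\Omega)$ is bounded for a given $\Omega$ remains a question about constant coefficients.
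\end{description}

\paragraph{Strategy of proof.} For systems we approximate $u^\e$ on each dyadic ball by a homogenized solution, as Armstrong and Smart do in \cite{AS}. We then apply \eqref{defK} to the \emph{differences} of consecutive approximations and sum. This replaces the excess, and is modelled on Wang's proof of the Schauder estimates \cite{W}. The difficulty is to approximate at an algebraic rate, since an arbitrary open set has no Meyers estimate and no Hardy inequality. We show that little energy lies near the boundary by testing with $|v|^{\pm\gamma}v$, a device from the theory of $L^p$-dissipativity \cite{CM}.

This argument loses a power of $K$, because the approximation is useful only above the scale $K^C\e$. For equations we avoid the loss by iterating on the dyadic \emph{values} of a torsion function instead of on radii. The counterexample uses the failure of the maximum principle for complex coefficients, in the spirit of Maz'ya, Nazarov and Plamenevskii \cite{MNP}. It amplifies the small field which leaks through a perforated wall.

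\subsection{Overview of the paper}

Section \ref{secprelim} collects known facts, and Section \ref{secgrad} derives gradient bounds from \eqref{defK}. Results \ref{rstA}, \ref{rstB} and \ref{rstC} are proved in Sections \ref{secsys}, \ref{secscal} and \ref{seccounter}. Section \ref{secex} gives applications.

\subsection{Further notations}

We write $B_r=B(0,r)$ and $\|\cdot\|$ for the norm of $L^2(\R^d)$. For periodic $g$, $g^\e=g(\cdot/\e)$. The bilinear forms of operators $L,L'$ are $a,a'$. Functions in $H^1_0$ of an open set are extended by zero. Unless stated otherwise, $C$ and $c$ depend only on $d$, $N$, $\lambda$ and $M$.

\section{Preliminaries}\label{secprelim}

\subsection{Classical estimates}

A function of $H^1(\R^d)$ lies in $H^1_0(\Omega)$ exactly when its quasicontinuous representative vanishes q.e.\ on $E$ \cite[Chapter 4]{HKM}. Every $(L,\Omega)$-solution in $B(x,2r)$ satisfies Caccioppoli's inequality $\|\nabla u\|_{x,r}\leq Cr^{-1}\|u\|_{x,2r}$.

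For $N=1$ we use the maximum principle, the local boundedness of subsolutions, De Giorgi's theorem and the weak Harnack inequality \cite[Chapter 8]{GT}. We also use the following fact. If $v\geq0$ solves $Lv=f$ in $B$ relative to $\Omega$, with $f\geq0$ bounded, then $f-Lv$ is a nonnegative measure in $B$, carried by $E$. To see this, test with $\phi\min(v/\iota,1)$ for $\phi\geq0$ and let $\iota\to0$.

\subsection{Correctors}

Let $\chi\in H^1(\mathbb T^d)$ be the cell corrector. It has mean zero, $A(I+\nabla\chi)$ is divergence free, and $\overline A$ is the mean of $A(I+\nabla\chi)$. One can write $(A+A\nabla\chi-\overline A)^{\alpha\beta}=\partial_\gamma\Xi^{\gamma\alpha\beta}$, with $\Xi\in H^1(\mathbb T^d)$ skew in $\gamma,\alpha$ (see \cite{Shen}). Hence, for $w\in H^1_{loc}$, for a locally Lipschitz field $G$, and for $\phi\in H^1$ with compact support,
\begin{equation}\label{identity}
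\int\bigl[A^\e\nabla(w+\e\chi^\e G)-\overline A\nabla w\bigr]\cdot\nabla\phi=\int\bigl[(A^\e-\overline A)(\nabla w-G)+\e T^\e\nabla G\bigr]\cdot\nabla\phi.
\end{equation}
Here $T=A\chi-\Xi$ is periodic and $\|T\|_{L^2(\mathbb T^d)}\leq C$.

We fix the mollifier $\rho=\rho_0*1_{[0,1]^d}$, where $0\leq\rho_0\in C_c^\infty(B_1)$ has integral $1$. Its support lies in $B_{C_1}$, with $C_1=1+\sqrt d$. If $g$ is periodic, $\rho*g$ is the mean of $g$. Moreover $\partial_i\rho=D_i\rho_i$ for some $\rho_i\in C_c^\infty$, where $D_ig=g-g(\cdot-e_i)$.

\subsection{Interior estimates in homogenization}

Put $P=I+(\nabla\chi)^\e$ if $L=L_\e$, and $P=I$ if $L=L_0$.

\begin{theo}[\cite{AL}; see \cite{GNO} for measurable coefficients]\label{theoint}
If $v\in H^1(B(x,R))$ satisfies $Lv=0$ in $B(x,R)$, then for $\e\leq r\leq R$,
\[
\|\nabla v\|_{x,r}\leq C\|\nabla v\|_{x,R},\qquad\inf_{\xi\in\R^{dN}}\|\nabla v-P\xi\|_{x,r}\leq C(r/R)^{1/2}\|\nabla v\|_{x,R}.
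\]
\end{theo}

\section{Gradient estimate with source terms}\label{secgrad}

\begin{prop}\label{propgrad}
Let $L\in\{L_0,L_\e\}$, $K=K_\e(L,\Omega)$, $x\in\R^d$ and $4\e\leq4r\leq R\leq1$. Let $u$ solve $Lu=f+\nabla\cdot F$ in $B(x,R)$ relative to $\Omega$, and put
\[
\mathcal D=\frac{\|u\|_{x,R}}R+\int_\e^Re(t)\frac{dt}t,\qquad e(t)=t\|f\|_{x,t}+\inf_{\xi\in\R^{dN}}\|F-\xi\|_{x,t}.
\]
Then $\|\nabla u\|_{x,r}\leq CK\mathcal D$. If $\delta(x)\leq r$, then also $\|u\|_{x,r}\leq CKr\mathcal D$.
\end{prop}

\begin{proof}
Suppose first that $f=F=0$. We claim that
\begin{align}
\|u\|_{x,r}&\leq CK(r/R)\|u\|_{x,R}&&\text{if }\max(\e,\delta(x))\leq r\leq R,\label{near}\\
\|\nabla u\|_{x,r}&\leq CKR^{-1}\|u\|_{x,R}&&\text{if }\e\leq r\leq R/2.\label{gradhom}
\end{align}
The first bound is trivial for $r\geq R/4$. Otherwise apply \eqref{defK} at a point of $E$ nearest to $x$, with radii $2r$ and $R/2$. For the second, let $t=\min(\max(r,\delta(x)),R/2)$. Theorem \ref{theoint} and Caccioppoli's inequality give $\|\nabla u\|_{x,r}\leq C\|\nabla u\|_{x,t}\leq Ct^{-1}\|u\|_{x,2t}$. Either $2t=R$, or \eqref{near} applies at the radius $2t$.

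In general, put $r_j=2^{-j}R$ and choose $k\geq1$ with $r_{k+1}<2r\leq r_k$. Let $w_j\in H^1_0(\Omega\cap B(x,r_j))$ solve $Lw_j=f+\nabla\cdot F$. The energy estimate gives
\[
\|\nabla w_j\|_{x,r_j}+r_j^{-1}\|w_j\|_{x,r_j}\leq Ce(r_j).
\]
On $B(x,r_k)$ write $u=(u-w_1)+\sum_{j=1}^{k-1}(w_j-w_{j+1})+w_k$. The function $u-w_1$ is an $(L,\Omega)$-solution in $B(x,r_1)$, and $w_j-w_{j+1}$ is one in $B(x,r_{j+1})$. Apply \eqref{near} and \eqref{gradhom} to each of them, and use $\sum_{j=1}^ke(r_j)\leq C\int_\e^Re(t)\,dt/t$.
\end{proof}

\section{Boundary Lipschitz estimate for systems}\label{secsys}

In this section $\Omega$ and $\Omega'$ are $(\e,M)$-close, $L,L'\in\{L_0,L_\e\}$, and $K=K_\e(L,\Omega)$.

\begin{theo}\label{theosys}
There exists $p=p(d,N,\lambda)$ such that $K_\e(L',\Omega')\leq CK^p$.
\end{theo}

The proof uses three lemmas.

\begin{lem}[change of domain]\label{lemproj}
There is a linear map $\Pi:H^1_0(\Omega')\to H^1_0(\Omega)$ such that $\Pi\phi=\phi$ on $\{\delta\geq2\e\}$ and, for every measurable set $S$,
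\[
\|\nabla(\Pi\phi-\phi)\|_{L^2(S)}+\e^{-1}\|\Pi\phi-\phi\|_{L^2(S)}\leq C\|\nabla\phi\|_{L^2(\{\dist(\cdot,S)\leq C\e\})}.
\]
\end{lem}

We write $\Pi':H^1_0(\Omega)\to H^1_0(\Omega')$ for the map obtained by exchanging the two sets.

\begin{lem}[energy near the boundary]\label{lemlayer}
There exists $\gamma_0(d,N,\lambda)>0$ such that the following holds for $0<\gamma\leq\gamma_0$. If $v$ is an $(L,\Omega)$-solution in $B_\ell$, with $\|v\|_{L^2(B_\ell)}\leq1$ and $4\e\leq4s\leq\tau<\ell\leq1$, then
\[
\int_{B_{\ell-\tau}\cap\{\delta\leq s\}}|\nabla v|^2\leq CK^2\tau^{-d-3}s^{\gamma/2}.
\]
\end{lem}

\begin{lem}[approximation lemma]\label{lemapprox}
There exists $\sigma(d,N,\lambda)>0$ with the following property. If $\e\leq R\leq1$ and $u$ is an $(L',\Omega')$-solution in $B(x,R)$, there is an $(L,\Omega)$-solution $v$ in $B(x,R/2)$ such that
\[
\|u-v\|_{x,R/2}\leq CK(\e/R)^\sigma\|u\|_{x,R}.
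\]
\end{lem}

\subsection{Proof of Lemma \ref{lemproj}}

We may rescale to $\e=1$ and treat each component of $\phi$ separately. Let $(\eta_j)$ be a partition of unity subordinate to balls $B(x_j,1)$ centered on a lattice, with $|\nabla\eta_j|\leq C$. Let $c_j$ be the mean of $\phi$ on $B(x_j,2M)$. If $c_j\neq0$, a cut-off times $1-\phi/c_j$ is admissible for the capacity of $E'\cap\overline B(x_j,M)$. Poincar\'e's inequality and \eqref{close} therefore give
\[
c_j^2\capa_1\bigl(E\cap\overline B(x_j,1)\bigr)\leq C\int_{B(x_j,2M)}|\nabla\phi|^2.
\]
Let $q_j$ be the minimizer for the capacity on the left, and set
\[
\Pi\phi=\phi-\sum_{j:\ B(x_j,1)\cap E\neq\emptyset}\eta_j\,(\phi-c_j+c_jq_j).
\]
The sum equals $\phi$ q.e.\ on $E$, so $\Pi\phi\in H^1_0(\Omega)$. Its $j$-th term is supported in $B(x_j,1)$ and has $H^1$ norm at most $C\|\nabla\phi\|_{L^2(B(x_j,2M))}$. The estimate follows by bounded overlap.\qed

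\subsection{Proof of Lemma \ref{lemlayer}}

Let $\psi$ be a cut-off supported in $B_\ell$. For $0<\iota<1$ put $\omega=\min(\max(|v|,\iota),1/\iota)^{\pm\gamma}$. Then $|v||\nabla\omega|\leq\gamma\omega|\nabla v|$, and $\psi^2\omega v$ is an admissible test function. For $\gamma_0$ small, the term containing $\nabla\omega$ is absorbed by ellipticity. We also require $\gamma_0\leq1/d$, so that $v\in L^{2+\gamma}_{loc}$. Letting $\iota\to0$, we obtain
\begin{equation}\label{wcacc}
\int_{\{v\neq0\}}\psi^2|v|^{\pm\gamma}|\nabla v|^2\leq C\int|\nabla\psi|^2|v|^{2\pm\gamma}.
\end{equation}
Put $S=B_{\ell-\tau}\cap\{\delta\leq s\}$. With the minus sign, \eqref{wcacc} gives $\int_{S\cap\{v\neq0\}}|v|^{-\gamma}|\nabla v|^2\leq C\tau^{-2}$.

For $x\in S$, \eqref{near} gives $\|v\|_{x,4s}\leq m:=CKs\tau^{-1-d/2}$. By the inequalities of Sobolev and Caccioppoli, $\fint_{B(x,2s)}|v|^{2+\gamma}\leq Cm^{2+\gamma}$. With the plus sign, \eqref{wcacc} then gives $\int_{B(x,s)}|v|^\gamma|\nabla v|^2\leq Cs^{d-2}m^{2+\gamma}$. The set $S$ is covered by $Cs^{-d}$ such balls. By the Cauchy--Schwarz inequality,
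\[
\int_S|\nabla v|^2\leq C\tau^{-1}s^{-1}m^{1+\gamma/2}\leq CK^2\tau^{-d-3}s^{\gamma/2}.
\]
This proves the lemma.\qed

\subsection{Proof of Lemma \ref{lemapprox}}

Dilating by $1/R$ preserves closeness and does not increase $K$. So we may assume $x=0$, $R=1$ and $\|u\|_{L^2(B_1)}=1$. Let $\gamma\leq\min(\gamma_0,1/4)$ be small, depending on $d,N,\lambda$, and set
\[
s=\e^{1/2},\qquad\tau=\e^{\gamma/(8(d+3))},\qquad\sigma=\frac{\gamma^2}{8(d+3)}.
\]
We may assume that $\e$, $\e/s$, $s/\tau$ and $\tau$ are as small as we need, since otherwise $v=0$ works.

\subsubsection*{First step: definition of $v$}

Let $\eta\in C_c^\infty(B_1)$ equal $1$ on $B_{7/8}$, and put $u_0=\Pi(\eta u)$. Then $\|u_0\|_{H^1}\leq C$ and $\|u_0-\eta u\|\leq C\e$. By Fubini's theorem there is $\ell\in[5/8,3/4]$ with
\[
\int_{B_\ell}(\ell-|x|)^{-2\gamma}|\nabla u_0|^2\leq C.
\]
Let $v=u_0+z$, where $z\in H^1_0(\Omega\cap B_\ell)$ is chosen so that $Lv=0$ in $\Omega\cap B_\ell$. Then $v\in H^1_0(\Omega)$ and $\|v\|_{H^1}\leq C$.

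On $B_\ell$ put $\omega=(\ell-|x|+\tau)^{-\gamma}$. Hardy's inequality \emph{in the ball} gives
\[
\|z\nabla\omega\|\leq\gamma\|\omega z/(\ell-|x|)\|\leq2\gamma\|\nabla(\omega z)\|.
\]
For $\gamma$ small, the identity $a(z,\omega^2z)=-a(u_0,\omega^2z)$ thus yields $\|\nabla(\omega z)\|\leq C\|\omega\nabla u_0\|_{L^2(B_\ell)}\leq C$. Using Hardy's inequality again, we find
\begin{equation}\label{shell}
\|z\|_{L^2(B_\ell\setminus B_{\ell-4\tau})}\leq C\tau^{1+\gamma}.
\end{equation}
Moreover, by Lemma \ref{lemlayer},
\begin{equation}\label{layer}
\mathcal E:=\|\nabla v\|_{L^2(B_{\ell-\tau}\cap\{\delta\leq2s\})}\leq CK\e^{\gamma/16}.
\end{equation}

\subsubsection*{Second step: change of operator}

We construct $\tilde v\in H^1_0(\Omega)$, equal to $v$ on $\{\delta\leq s\}$, with $\|\tilde v-v\|\leq C\e$, $\|\nabla\tilde v\|\leq C$ and
\begin{equation}\label{changeop}
|a'(\tilde v,\phi)-a(v,\phi)|\leq C(\e^{1/4}+\mathcal E)\|\nabla\phi\|\qquad\text{for all }\phi\in H^1_0(B_{\ell-2\tau}).
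\end{equation}
If $L=L'$, take $\tilde v=v$. Otherwise choose $0\leq\zeta\leq1$ equal to $1$ on $B_{\ell-2\tau}\cap\{\delta\geq2s\}$ and to $0$ outside $B_{\ell-\tau}\cap\{\delta>s\}$, with $|\nabla\zeta|\leq C/s$. Put $g=\e^{-d}\rho(\cdot/\e)*\nabla v$ and $G=\zeta g$.

Let $x$ be within distance $\e$ of $\supp\zeta$. Then $B(x,s/2)\subset\Omega\cap B_\ell$, and Theorem \ref{theoint} provides $\xi$ with $\|\nabla v-P\xi\|_{x,2C_1\e}\leq C\e^{1/4}\|\nabla v\|_{x,s/2}$. The mollification of $P\xi$ is $\xi$. It follows that
\[
\|\nabla v-Pg\|_{x,\e}+\e\sup_{B(x,\e)}|\nabla g|\leq C\e^{1/4}\|\nabla v\|_{x,s/2}.
\]
Also $\sup_{B(x,\e)}|g|\leq C\|\nabla v\|_{x,2C_1\e}$. We square these bounds and integrate in $x$. Since $\chi$, $\nabla\chi$ and $T$ belong to $L^2(\mathbb T^d)$, we get
\[
\|\zeta(\nabla v-Pg)\|+\e\|\chi^\e\nabla G\|+\e\|T^\e\nabla G\|\leq C\e^{1/4},\qquad\|\chi^\e G\|+\|(\nabla\chi)^\e G\|\leq C.
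\]
If $L=L_0$, take $\tilde v=v+\e\chi^\e G$ and $w=v$. Then
\[
\nabla w-G=(1-\zeta)\nabla v+\zeta(\nabla v-Pg).
\]
If $L=L_\e$, take $\tilde v=w=v-\e\chi^\e G$. The same formula holds with the extra term $-\e\chi^\e\nabla G$. In both cases \eqref{identity} gives \eqref{changeop}.

\subsubsection*{Third step: change of domain and conclusion}

Put $v'=\Pi'\tilde v$. The difference $v'-\tilde v$ is supported in $\{\delta\leq(M+2)\e\}$. Lemma \ref{lemproj} therefore gives $\|v'-v\|\leq C\e$ and $\|\nabla(v'-\tilde v)\|_{L^2(B_{\ell-2\tau})}\leq C\mathcal E$.

Let $\phi\in H^1_0(\Omega'\cap B_{\ell-3\tau})$. Then $\Pi\phi\in H^1_0(\Omega\cap B_{\ell-2\tau})$, so $|a(v,\phi)|=|a(v,\phi-\Pi\phi)|\leq C\mathcal E\|\nabla\phi\|$. Together with \eqref{changeop}, this shows that
\[
|a'(v',\phi)|\leq C(\e^{1/4}+\mathcal E)\|\nabla\phi\|.
\]
Put $h=\eta u-v'\in H^1_0(\Omega')$, and note that $\|h+z\|\leq C\e$. Let $\psi\in C_c^\infty(B_{\ell-3\tau})$ be a cut-off equal to $1$ on $B_{\ell-4\tau}$, with $|\nabla\psi|\leq C/\tau$. By \eqref{shell}, $\|h\nabla\psi\|\leq C(\e/\tau+\tau^\gamma)$. Since $a'(h,\psi^2h)=-a'(v',\psi^2h)$, the proof of Caccioppoli's inequality and \eqref{layer} give
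\[
\|\psi h\|\leq C\|\nabla(\psi h)\|\leq C\bigl(\|h\nabla\psi\|+\e^{1/4}+\mathcal E\bigr)\leq CK\e^\sigma.
\]
Finally $u-v=\psi h+(v'-v)$ on $B_{1/2}$.\qed

\subsection{Proof of Theorem \ref{theosys}}

Let $x\in E'$, so that $\delta(x)\leq M\e$, and let $u$ be an $(L',\Omega')$-solution in $B(x,R)$. Put $r_j=2^{-j}R$ and $m_j=r_j^{-1}\|u\|_{x,r_j}$. As long as $r_j\geq\e$, Lemma \ref{lemapprox} provides an $(L,\Omega)$-solution $v_j$ in $B(x,r_{j+1})$ with
\[
\|u-v_j\|_{x,r_{j+1}}\leq\theta_jr_jm_j,\qquad\theta_j=CK(\e/r_j)^\sigma.
\]
On $B(x,r_{k+1})$ write $u=v_0+\sum_{j=1}^k(v_j-v_{j-1})+(u-v_k)$. Each $v_j-v_{j-1}$ is an $(L,\Omega)$-solution in $B(x,r_{j+1})$, and
\[
\|v_j-v_{j-1}\|_{x,r_{j+1}}\leq Cr_j(\theta_jm_j+\theta_{j-1}m_{j-1}).
\]
If $r_{k+1}\geq M\e$, applying \eqref{near} to $v_0$ and to these differences gives
\[
m_{k+1}\leq C_2Km_0+C_2K\sum_{j=0}^k\theta_jm_j.
\]
Let $r_*=C_3K^{2/\sigma}\e$, with $C_3\geq2M$ so large that $C_2K\sum_{r_j\geq r_*}\theta_j\leq1/2$. By induction, $m_{k+1}\leq2C_2Km_0$ whenever $r_k\geq r_*$. Thus \eqref{defK} holds for $u$ with the constant $CK$ when $r\geq r_*$. Going from the radius $\min(r_*,R)$ down to any $r\geq\e$ costs at most the factor $(r_*/\e)^{1+d/2}$. The theorem follows with $p=1+(d+2)/\sigma$.\qed

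\section{Boundary Lipschitz estimate for scalar equations}\label{secscal}

\begin{theo}\label{theoscal}
Let $N=1$, let $\Omega$ and $\Omega'$ be $(\e,M)$-close, and let $L,L'\in\{L_0,L_\e\}$. Then $K_\e(L',\Omega')\leq CK_\e(L,\Omega)$.
\end{theo}

It suffices to treat $L\neq L'$, because the other case follows by applying this one twice. We dilate so that the period is $1$. Thus $\{L,L'\}=\{L_0,L_1\}$, and the radii in \eqref{defK} range over $[1,1/\e]$.

\begin{lem}[change of operator in the whole space]\label{lemwhole}
There is a continuous kernel $k$ with $|k|\leq C$, $k(x,\cdot)\in H^1_0(B(x,C_1))$ and $\int k(x,y)\,dy=1$, which has the following property. For every $V\in H^1(\R^d)$ with compact support there exists $W\in H^1_{loc}(\R^d)$ such that
\[
L'W(x)=a\bigl(V,k(x,\cdot)\bigr),\qquad\|W-V\|_{x,2}\leq C\sum_{j\geq0}\|\nabla V\|_{x,2^j}\qquad(x\in\R^d).
\]
\end{lem}

\subsection{Proof of Lemma \ref{lemwhole}}

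By Poincar\'e's inequality it is enough to estimate $W-\rho*V$.

Suppose that $L=L_1$. Let $\varphi$ be the convolution of $\rho$ with the fundamental solution of $L_0$, so that $|\nabla^2\varphi(y)|\leq C(1+|y|)^{-d}$. Put $\varphi_x(y)=\varphi(x-y)$. Let $\chi^*$ and $T^*$ be associated with the transpose of $A$. By De Giorgi's theorem, $\chi^*$ is continuous and $|\chi^*|\leq C$. Define
\[
W(x)=a(V,\varphi_x+\chi^*\cdot\nabla\varphi_x),\qquad k(x,y)=\rho(x-y)-\chi^*(y)\cdot\nabla\rho(x-y).
\]
Differentiating in $x$ gives $L_0W(x)=a(V,k(x,\cdot))$. We have $\int k\,dy=1$ because $\rho*\chi^*$ is constant. Identity \eqref{identity} for the transpose, with $w=\varphi_x$, $G=\nabla\varphi_x$ and $\phi=V$, reads
\[
W(x)-\rho*V(x)=\int T^*\nabla^2\varphi_x\cdot\nabla V.
\]
The estimate follows from the Cauchy--Schwarz inequality on dyadic annuli.

Suppose that $L=L_0$. Here we use lattice differences, as in \cite{KS}. Take $k(x,y)=\rho(x-y)$ and put $V_1=\rho*V$. Since $D_i$ commutes with multiplication by periodic functions, we can write $T\nabla^2V_1=\sum_iD_iH_i$ with $|H_i|\leq C|T||\rho_i*\nabla V|$. Let $L_1Z_i=\nabla\cdot H_i$ in $\R^d$, with $\nabla Z_i\in L^2$, and set
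\[
W=V_1+\chi\cdot\nabla V_1+\sum_iD_iZ_i.
\]
By \eqref{identity}, $L_1W=L_0V_1=a(V,k(x,\cdot))$. Split $H_i$ over the dyadic annuli centered at $x$, and apply the energy estimate and Theorem \ref{theoint} to each piece. This gives
\[
\|D_iZ_i\|_{x,2}\leq C\|\nabla Z_i\|_{x,3}\leq C\sum_{j\geq0}\|H_i\|_{x,2^j}\leq C\sum_{j\geq0}\|\nabla V\|_{x,2^j}.
\]
The term $\chi\cdot\nabla V_1$ obeys the same bound.\qed

\subsection{Proof of Theorem \ref{theoscal}}

Let $K=K_\e(L,\Omega)$. We prove \eqref{defK} for $(L',\Omega')$ at a point of $E'$, which we take as the origin. We may assume that $R$ exceeds a large constant. Put $f_0=1/(KR)$, and define two torsion functions by
\[
v\in H^1_0(\Omega\cap B_{8R}),\quad Lv=f_0,\qquad\qquad u\in H^1_0(\Omega'\cap B_R),\quad L'u=f_0.
\]
They are nonnegative and bounded by $CR/K$. The main point is to prove that $u\leq C(1+v)$.

\subsubsection*{First step: bounds on $v$}

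In $B_{8R}$, $\mu=f_0-Lv$ is a nonnegative measure carried by $E$. For $x\in B_{7R}$ and $1\leq r\leq R/4$, Proposition \ref{propgrad} gives $\|\nabla v\|_{x,r}\leq C$, and $\|v\|_{x,r}\leq Cr$ if $\delta(x)\leq r$. Put $\bar v=\rho*v$. Apply local boundedness to the subsolution $v$, and to $v-\bar v(x)$ in $B(x,1)$ when $\delta(x)\geq1$. We obtain
\begin{equation}\label{vbounds}
v\leq C(1+\delta),\qquad|v-\bar v|+|\nabla\bar v|\leq C\qquad\text{in }B_{6R}.
\end{equation}

Let $t\geq2$ and $v_t=\min(v,4t)$. Let $x\in B_{4R}$ and $1\leq r\leq R/8$. Test the equation with $\psi v_t$, where $\psi$ is a cut-off for $B(x,r)$ in $B(x,2r)$. This gives
\[
\int_{B(x,r)}|\nabla v_t|^2\leq Ct\int\bigl(|\nabla v||\nabla\psi|+f_0\psi\bigr)\leq Ctr^{d-1}.
\]
Let $V=\eta v_t$, where $\eta$ is a cut-off for $B_{2R}$ in $B_{3R}$. Since $|v_t\nabla\eta|\leq C\min(1,t/R)$, we get
\[
\|\nabla V\|_{x,r}\leq C\min\bigl(1,\sqrt{t/r}\bigr)
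\]
for all $x$ and $1\leq r\leq R/8$. The bound extends to all $r\geq1$, because $V$ is supported in $B_{3R}$. The function $W$ of Lemma \ref{lemwhole} therefore satisfies
\begin{equation}\label{WV}
\|W-V\|_{x,2}\leq C\log t\qquad\text{for all }x.
\end{equation}
Neither $R$ nor $K$ appears in this bound.

\subsubsection*{Second step: absorption of $\mu$}

Let $z\in H^1_0(\Omega'\cap B_{2R})$ solve $L'z+z=1$, and put $h=1-z$. Then $0\leq h\leq1$, $L'z=h$ in $\Omega'\cap B_{2R}$, and $\nu=L'h+h$ is a nonnegative measure in $B_{2R}$. We claim that
\begin{equation}\label{absorb}
\mu(B(x,C_1))\leq Ch(x)\qquad\text{for a.e.\ }x\in B_{R+3}.
\end{equation}
We compare each side with a capacity, as in the classical proofs of Wiener's criterion.

Let $y\in B_{2R}$, let $\mu_y$ be the restriction of $\mu$ to $\overline B(y,1)$, and let $|\mu_y|$ be its mass. If $\mu_y\neq0$, then $v\leq C$ on $B(y,2)$ by \eqref{vbounds}. As $0\leq\mu_y\leq\mu$, we can solve $Lq=\mu_y$ in $H^1_0(B(y,2))$. Since $L(q+v)\leq1$ in that ball, we have $0\leq q\leq C$, and hence $\|\nabla q\|^2\leq C|\mu_y|$. If $\phi\in H^1_0(B(y,2))$ equals $1$ q.e.\ on $E\cap\overline B(y,1)$, then $|\mu_y|=a(q,\phi)\leq C|\mu_y|^{1/2}\|\nabla\phi\|$. Thus $|\mu_y|\leq C\capa_1(E\cap\overline B(y,1))$. A covering and \eqref{close} give
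\[
\mu(B(x,C_1))\leq C\capa_1\bigl(E'\cap\overline B(x,C_1+M)\bigr).
\]

Let $\psi$ be a cut-off for $\overline B(x,C_1+M)$ in $B=B(x,C_1+M+1)$. The function $\psi h$ is admissible for the last capacity. Testing $L'h+h=\nu$ with $\psi^2h$ and then with $\psi^2$, and using $h\leq1$, we find
\[
\|\psi h\|_{H^1}^2\leq C\int\psi^2\,d\nu+C\int_Bh\leq C\int_B(|\nabla h|+h).
\]
Let $b=1/d$. Testing with a squared cut-off times $(h+\iota)^{-b}$, and letting $\iota\to0$, gives $\int_{B\cap\{h>0\}}h^{-1-b}|\nabla h|^2\leq C\int_{2B}h^{1-b}$. By the Cauchy--Schwarz and weak Harnack inequalities,
\[
\int_B(|\nabla h|+h)\leq C\Bigl(\int_{2B}h^{1-b}\Bigr)^{1/2}\Bigl(\int_{2B}h^{1+b}\Bigr)^{1/2}\leq C\operatorname*{ess\,inf}_Bh.
\]
This proves \eqref{absorb}.

\subsubsection*{Third step: iteration on the values of $v$}

Let $D=B_R\cap\{\bar v<2t\}$, and let $D^+$ be the open $1$-neighborhood of $D$. If $t\geq t_0$, a large constant, then \eqref{vbounds} shows that $V=v$ within distance $C_1+3$ of $D$. Within distance $3$ of $D$ we therefore have, by \eqref{absorb},
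\[
|L'W(x)-f_0|=\Bigl|\int k(x,y)\,d\mu(y)\Bigr|\leq C_4h(x)\leq C_4.
\]
Apply local boundedness to $W-\bar v(x)$ in $B(x,2)$. With \eqref{vbounds} and \eqref{WV}, this gives $|W-\bar v|\leq C_5\log t$ in $D^+$. The function $Q=W+C_4z+C_5\log t$ then satisfies
\begin{equation}\label{barrier}
L'Q\geq f_0\quad\text{in }\Omega'\cap D^+,\qquad\bar v\leq Q\leq\bar v+C\log t\quad\text{in }D^+.
\end{equation}

Let $\Lambda(t)$ be the least $\Lambda\geq1$ such that $u\leq\Lambda\max(\bar v,t)$ a.e.\ in $B_R$. Put $\phi=(u-\Lambda(2t)Q)_+$ in $D^+$, and $\phi=0$ elsewhere. On $D^+\setminus D$, either $u=0$ or $\bar v\geq2t$, so $\phi$ vanishes a.e.\ there. Since also $0\leq\phi\leq u$, we have $\phi\in H^1_0(\Omega'\cap B_R\cap D^+)$. By \eqref{barrier},
\[
a'(\phi,\phi)\leq(1-\Lambda(2t))f_0\int\phi\leq0,
\]
so $\phi=0$. Hence $u\leq\Lambda(2t)(\bar v+C\log t)$ in $D$. The same bound holds in $B_R\setminus D$ by the definition of $\Lambda(2t)$. We have shown that
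\[
\Lambda(t)\leq\Bigl(1+\frac{C\log t}t\Bigr)\Lambda(2t)\qquad\text{for }t\geq t_0.
\]
As $u$ is bounded, $\Lambda(t)=1$ for large $t$. The product over $t=2^jt_0$ converges, so $\Lambda(t_0)\leq C$. Using \eqref{vbounds} and $\delta(0)\leq M$, we conclude that
\begin{equation}\label{torsion}
u(x)\leq C(1+\bar v(x))\leq C(1+|x|)\qquad\text{in }B_R.
\end{equation}

\subsubsection*{Fourth step: general solutions}

Let $w$ be an $(L',\Omega')$-solution in $B_R$. Let $\zeta\geq0$ be bounded and supported in $B_{R/4}$, and let $g\in H^1_0(\Omega'\cap B_R)$ solve the transposed equation $(L')^*g=\zeta$. Then $g\geq0$, $g$ is a subsolution in $B_R\setminus\overline B_{R/4}$, and $f_0\int g=\int\zeta u$. Let $\psi$ be a cut-off for $B_{R/2}$ in $B_{3R/4}$. We have $\int\zeta w=a'(\psi w,g)-a'(w,\psi g)$, and so
\[
\Bigl|\int\zeta w\Bigr|\leq C\int|\nabla\psi|\bigl(|w||\nabla g|+g|\nabla w|\bigr)\leq CR^{-2}\|w\|_{0,R}\int g=\frac{CK}R\|w\|_{0,R}\int\zeta u.
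\]
The middle inequality uses Caccioppoli's inequality for $w$ and $g$, and the $L^1$--$L^\infty$ bound for the subsolution $g$. Since $\zeta$ is arbitrary, \eqref{torsion} gives $|w(x)|\leq CKR^{-1}(1+|x|)\|w\|_{0,R}$ in $B_{R/4}$. This implies \eqref{defK} with the constant $CK$.\qed

\section{Failure of the linear bound for systems}\label{seccounter}

\begin{theo}\label{theocounter}
Let $d\geq3$ and $N=2$. There is a smooth, periodic, uniformly elliptic $A$ for which $K_\e(L_\e,\Omega)/K_\e(L_0,\Omega)$ is unbounded as $\e$ and the open set $\Omega$ vary.
\end{theo}

We identify $\R^2$ with $\mathbb C$ and work with period $1$. For $0<\theta<\pi/2$ consider
\[
\cL=-\nabla\cdot A_0\nabla=-e^{-i\theta}\Delta_{x'}-e^{i\theta}\partial_d^2.
\]
Its complex bilinear form $a$ is symmetric, and $\operatorname{Re}a(u,\bar u)=\cos\theta\,\|\nabla u\|^2$. So $\cL$ is a uniformly elliptic real system. Let $\dot H^1=\{w\in L^{2d/(d-2)}:\nabla w\in L^2\}$. For a compact set $X$, let $U_X\in1+\dot H^1$ vanish q.e.\ on $X$ and solve $\cL U_X=0$ outside $X$. Put
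\[
m(X)=\sup_{x\in\R^d}\|\nabla U_X\|_{x,1}.
\]
For small $\alpha>0$, let $\Phi(x)=(\varphi(x_1),\dots,\varphi(x_d))$, where $\varphi$ is a smooth increasing diffeomorphism of $\R$ with
\[
\varphi(t+1)=\varphi(t)+1,\qquad\varphi(1/2)=1/2,\qquad\varphi(\pm1/4)=\pm\alpha.
\]
Thus $\Phi$ preserves each unit cube centered on $\Z^d$. We shall build sets $X$ for which $m(X)/m(\Phi X)$ is arbitrarily large.

\begin{lem}[insertion lemma]\label{leminsert}
Let $X$ be compact, and let $O_n$ be open sets with $\dist(0,\R^d\setminus O_n)\to\infty$. Suppose that $\cL h_n=0$ in $O_n$ and that $h_n$ tends locally uniformly to a constant $c$. Let $u_n$ vanish on $X$ and solve $\cL u_n=0$ in $O_n\setminus X$, with $u_n-h_n\in\dot H^1$ vanishing outside $O_n$. Then $\|\nabla(u_n-h_n)-c\nabla U_X\|\to0$.

In particular, if $Y_n$ are compact, $\dist(0,Y_n)\to\infty$, $t_n>0$ and $t_nU_{Y_n}\to c$ locally uniformly, then
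\begin{equation}\label{insert}
\bigl|t_nm(X\cup Y_n)-|c|\,m(X)\bigr|\leq t_nm(Y_n)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Put $w=c(U_X-1)$. Let $\eta$ be a fixed cut-off equal to $1$ near $X$. Let $\eta_n$ be cut-offs for $B_{R_n}$ in $B_{2R_n}\subset O_n$, with $R_n\to\infty$. The function $u_n-h_n-w$ is a solution in $O_n\setminus X$. Outside this set it agrees q.e.\ with $\eta(c-h_n)-(1-\eta_n)w$, which tends to $0$ in $\dot H^1$. The energy estimate gives the first claim. For the second, take $h_n=t_nU_{Y_n}$ and $u_n=t_nU_{X\cup Y_n}$.
\end{proof}

Call a family of closed sets $Y$ \emph{thick} if $\capa_1(Y\cap\overline B(x,C))\geq1/C$ for all $x\in Y$, with a single $C$. Thick sets at bounded Hausdorff distance have close complements. Let $Y$ be a solid ellipsoid or a sphere, and let $Y_n$ be thick compact sets at bounded Hausdorff distance from $nY$. The energy estimate and Sobolev's inequality give $\|U_{Y_n}\|_{x,n}\leq C$. The Schauder estimates in $\R^d\setminus Y$, Theorem \ref{theosys} and Proposition \ref{propgrad} then give
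\begin{equation}\label{smoothset}
m(Y_n)\leq C/n,\qquad\|U_{Y_n}\|_{x,1}\leq C/n\quad\text{at bounded distance from }Y_n.
\end{equation}

\subsubsection*{First step: amplification}

We choose $\theta$ and a solid ellipsoid $Y\not\ni0$ such that $b:=|U_Y(0)|>1$. Let $\Gamma$ be the closed unit disc of $\{x_d=0\}$, and let $\mu$ be its equilibrium measure for the kernel $|x|^{2-d}$. Then
\[
1-U_\Gamma(x)=\int\bigl(|x'-y'|^2+e^{-2i\theta}x_d^2\bigr)^{(2-d)/2}\,d\mu(y').
\]
Indeed, this kernel is a multiple of the fundamental solution of $\cL$, $\mu$ has finite energy, and on $\{x_d=0\}$ the integral is the Newtonian potential of $\mu$. If $d\geq4$, take $\theta=3\pi/(4(d-2))$. The argument of $1-U_\Gamma(te_d)$ then tends to $3\pi/4$ as $t\to\infty$. If $d=3$, then $1-U_\Gamma(2e_3)$ tends to a nonzero imaginary number as $\theta\to\pi/2$. In both cases we can fix $\theta$ and a point where $|U_\Gamma|>1$. The potentials of solid ellipsoids decreasing to $\Gamma$ converge weakly to $U_\Gamma$, hence locally uniformly off $\Gamma$. A translate of one of these ellipsoids is our $Y$. From now on, constants may depend on $\theta$ and $Y$.

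The set $n^{-1}\Phi(nY)$ differs from $Y$ only within distance $\sqrt d/n$ of $\partial Y$. Any weak limit of its potentials vanishes inside $Y$ and is a solution outside, so it equals $U_Y$. Thus both $U_{nY}$ and $U_{\Phi(nY)}$ tend locally uniformly to $U_Y(0)$. By \eqref{insert} and \eqref{smoothset}, for every compact $X$,
\begin{equation}\label{amplify}
m(X\cup nY)\to b\,m(X),\qquad m\bigl(\Phi(X\cup nY)\bigr)\to b\,m(\Phi X).
\end{equation}

\subsubsection*{Second step: the field behind a perforated sphere}

In this step constants do not depend on $\alpha$. Let
\[
S_n=\partial B_n,\qquad\Sigma_n=S_n\setminus\bigl(\Z^d+(-1/4,1/4)^d\bigr).
\]
Near each of its points, $S_n$ is a graph of bounded slope over a coordinate hyperplane. The projections on that hyperplane of the nearby parts of $\Sigma_n$ and of $\Phi\Sigma_n$ contain a unit cell minus its central cube of side $1/2$. Sobolev's inequality on lines then bounds their capacities from below. So \eqref{smoothset} applies to $\Sigma_n$ and to $\Phi\Sigma_n$, for large $n$. On $B_1$ define
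\[
W_n(x)=nU_{\Sigma_n}(nx),\qquad W_n'(x)=nU_{\Phi\Sigma_n}(nx).
\]

\emph{Lower bound for $W_n$.} The function $U_{S_n}=U_{S_1}(\cdot/n)$ vanishes in $B_n$. It satisfies $a(U_{S_n},\phi)=n^{-1}\int_{S_n}g(x/n)\phi$ for a smooth function $g\not\equiv0$ on $S_1$. Hence $w=U_{\Sigma_n}-U_{S_n}$ satisfies
\[
a(w,\phi)=-\frac1n\int_{S_n}g(x/n)\,\phi\qquad\text{for all }\phi\in\dot H^1\text{ vanishing on }\Sigma_n.
\]
Let $\vartheta\geq0$ be smooth, periodic, of mean $1$ and supported in $\Z^d+(-1/4,1/4)^d$. Take $\phi=\bar g(x/|x|)\,\vartheta(x)\,(1-||x|-n|)_+$, so that $\|\nabla\phi\|\leq Cn^{(d-1)/2}$. The Fourier transform of a smooth measure on the sphere decays, so $\int_{S_1}|g|^2\vartheta(n\,\cdot)\to\int_{S_1}|g|^2$. It follows that $\|\nabla w\|\geq cn^{(d-3)/2}$ for large $n$. Taking $\phi=\bar w$ and rescaling, we get
\[
\Bigl|\int_{S_1}\bar g\,W_n\Bigr|\geq c.
\]
On the other hand $\|W_n\|_{L^2(S_1)}\leq C$, by \eqref{smoothset} and the trace inequality on unit balls. For $q\in H^2\cap H^1_0(B_1)$, Green's formula reads $\int_{B_1}W_n\cL q=-\int_{S_1}W_n\partial_\nu q$, where $\partial_\nu$ is the conormal derivative. By $H^2$ regularity, $W_n$ is bounded in $L^2(B_1)$. Choosing a smooth $q$ with $\partial_\nu q=\bar g$ shows that no weak limit is zero. So along a subsequence $W_n\to W$ locally uniformly in $B_1$, and $W(y)\neq0$ for some $y\in B_1$. Neither $W$ nor $y$ depends on $\alpha$.

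\emph{Upper bound for $W'_n$.} Write $U=U_{\Phi\Sigma_n}$, and fix a ball $B'\Subset B_1$ centered at $y$. Let $|f|\leq1$ be supported in $nB'$, and let $q\in H^1_0(\Phi B_n)$ solve $\cL q=f$. Let $Z$ be the set of lattice points whose unit cube meets $S_n$. It has at most $Cn^{d-1}$ elements. We have $\|q\|_{x,n}\leq Cn^2$, and $\Phi B_n$ is close to $B_n$. So Theorem \ref{theosys} and Proposition \ref{propgrad} give $\|q\|_{H^1(B(z,1))}\leq Cn$ for $z\in Z$.

Let $\psi$ be the sum over $z\in Z$ of cut-offs for $B(z,\sqrt d\alpha)$ in $B^z=B(z,2\sqrt d\alpha)$. Then $(1-\psi)U$ vanishes on $\partial(\Phi B_n)$, and $a(q,U)=0$. Therefore
\[
\int fU=a\bigl(q,(1-\psi)U\bigr)=-a(q,\psi U).
\]
We now use Hardy's inequality $\int_{B(z,1)}|x-z|^{-2}|h|^2\leq C\|h\|^2_{H^1(B(z,1))}$. With \eqref{smoothset}, it gives $\|\nabla(\psi U)\|_{L^2(B^z)}\leq C/n$. With Caccioppoli's inequality for a logarithmic cut-off, it gives $\|\nabla q\|_{L^2(B^z)}\leq Cn/|\log\alpha|$. Summing over $Z$ and taking the supremum over $f$, we obtain
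\[
\|W_n'\|_{L^1(B')}\leq C/|\log\alpha|.
\]
We now fix $\alpha$ so small that, along a further subsequence, $W_n'\to W'$ locally uniformly in $B'$ with $|W'(y)|\leq|W(y)|/4$.

\subsubsection*{Third step: proof of Theorem \ref{theocounter}}

Let $z_n$ be a lattice point nearest to $ny$. For a compact set $X$, put $X_n=X\cup(\Sigma_n-z_n)$. The map $\Phi$ commutes with lattice translations. So \eqref{insert} with $t_n=n$ gives, for large $n$ in the subsequence,
\[
n\,m(X_n)\geq|W(y)|\,m(X)-C,\qquad n\,m(\Phi X_n)\leq\tfrac14|W(y)|\,m(\Phi X)+C,
\]
with $C$ independent of $X$. By repeating \eqref{amplify} beforehand, we can make $m(X)$ and $m(\Phi X)$ as large as we wish while changing their ratio as little as we wish. Passing to $X_n$ then at least doubles the original ratio. Starting from $\overline B_1$ and iterating, we obtain sets $X$ with $m(X)/m(\Phi X)$ arbitrarily large. The sets $\Phi X$ form a thick family, because they are unions of members of one.

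Define $A=(D\Phi\,A_0\,D\Phi^T/\det D\Phi)\circ\Phi^{-1}$. It is smooth, periodic and uniformly elliptic, and $u\mapsto u\circ\Phi^{-1}$ maps solutions for $\cL$ to solutions for $L_1$. In particular the corrected linear functions are $\xi\cdot\Phi^{-1}$. Their mean flux is $\int_{\mathbb T^d}D\Phi\,A_0\xi=A_0\xi$, so $L_0=\cL$. Let $\Omega=\R^d\setminus\e\Phi X$. For $\e$ small enough, depending on $X$, we show that
\begin{equation}\label{final}
m(X)\leq C\e K_\e(L_\e,\Omega),\qquad\e K_\e(L_0,\Omega)\leq Cm(\Phi X),
\end{equation}
with $C$ independent of $X$. This proves the theorem. We keep working with period $1$.

The first inequality is \eqref{gradhom} for $U_X\circ\Phi^{-1}$, since the averages of this function on balls of radius $1/\e$ are at most $2$ for small $\e$.

For the second, take any sequence $R_n\to\infty$, points $x_n\in\Phi X$, and $(\cL,\R^d\setminus\Phi X)$-solutions $u_n$ in $B(x_n,R_n)$ with $\|u_n\|_{x_n,R_n}=1$. Let $h_n$ solve $\cL h_n=0$ in $O_n=B_{R_n/2}$, with the boundary values of $u_n$. Then $|h_n|+R_n|\nabla h_n|\leq C$ on $B_{R_n/3}$. Lemma \ref{leminsert}, applied along subsequences, gives $\|\nabla u_n\|_{x,1}\leq Cm(\Phi X)+o(1)$ uniformly for $x\in B_{R_n/4}$. By thickness and Poincar\'e's inequality along chains of unit balls,
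\[
\|u_n\|_{x_n,r}\leq Cm(\Phi X)\,r\qquad\text{for }1\leq r\leq R_n/8\text{ and large }n.
\]
As the sequence was arbitrary, this bound holds whenever the outer radius exceeds some $R_X$. The remaining pairs of radii contribute at most a constant $C_X$. Hence $K_\e(L_0,\Omega)\leq Cm(\Phi X)/\e+C_X$, which gives \eqref{final}.\qed

\section{Further consequences}\label{secex}

\subsection{Bumpy half-spaces of arbitrary amplitude}

Let $D^\e_\psi=\{x_d>\e\psi(x'/\e)\}$. The first corollary keeps the smoothness assumptions of \cite{KP1} and drops the boundedness of $\psi$.

\begin{cor}\label{corpoint}
Assume that $A\in\mathcal A$ and $\nabla\psi$ are bounded in $C^{0,\nu}$. The estimate
\[
\|\nabla u\|_{L^\infty(B(x,R/2))}\leq CR^{-1}\|u\|_{x,R}\qquad(x\in\R^d,\ R\leq1)
\]
holds for all $(L_\e,D^\e_\psi)$-solutions in $B(x,R)$, with $C$ independent of $\e$, if and only if $\sup_\e K_\e(L_0,D^\e_\psi)<\infty$. In that case \eqref{mainest} holds with $\|\nabla u^\e\|_{L^\infty(B_{1/2})}$ on the left.
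\end{cor}

\begin{proof}
Solutions vanish on $E$, so the pointwise estimate implies \eqref{defK}. Conversely, Proposition \ref{propgrad} and the Schauder estimates in balls of radius $\e$ give the pointwise estimate, source terms included. Theorem \ref{theosys} allows us to pass between $L_\e$ and $L_0$.
\end{proof}

For $N=1$ and $M_0>0$, let $\beta_0\in(0,1)$ be the degree of the positive homogeneous solution of $L_0$ which vanishes on the boundary of the cone $\mathcal C=\{x_d>-M_0|x'|\}$.

\begin{cor}\label{coramp}
Let $N=1$ and $1\leq H\leq1/\e$. The supremum of $K_\e(L_\e,D^\e_\psi)$ over all $\psi$ with $0\leq\psi\leq H$ and $|\nabla\psi|\leq M_0$ is comparable to $H^{1-\beta_0}$, with constants depending on $d$, $\lambda$ and $M_0$.
\end{cor}

\begin{proof}
By Theorem \ref{theoscal} we may replace $L_\e$ by $L_0$. For $x\in E$, the domain is contained both in $x+\mathcal C$ and in $\{y:y_d>x_d-H\e\}$. Compare the subsolution $|u|$ with the harmonic measures of these two sets. This gives the decay $(r/R)^{\beta_0}$ for all radii, and the decay $r/R$ for $r\geq H\e$. Together they give the upper bound. For the lower bound take $\psi(y')=(H-M_0|y'|)_+$, and use the homogeneous solution in the ball of radius $H\e$ around the apex.
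\end{proof}

\subsection{Bumpy domains which are not flat}

\begin{cor}
Let $\Omega^\e$ be any open set which differs from $\Omega$ only within distance $\e$ of $\partial\Omega$. Then \eqref{mainest} holds with a constant independent of $\e$ in each of the following cases:
\begin{enumerate}
\item $\Omega$ is a half-space or a bounded $C^{1,\nu}$ domain;
\item $\Omega$ is the cone $\{|x'|<\vartheta x_d\}$, with $0<\vartheta\leq\vartheta_0(d,N,\lambda)$;
\item $\Omega$ is any convex set, and $\overline A^{\alpha\beta}_{ij}=0$ for $i\neq j$.
\end{enumerate}
\end{cor}

In the third case $L_\e$ may be coupled, so it need not satisfy a maximum principle.

\begin{proof}
For $x\in E$ and $r\leq1$, the set $E\cap B(x,r)$ contains a ball of radius $cr$. Hence $\Omega$ and $\Omega^\e$ are close for small $\e$, and it remains to bound $K_\e(L_0,\Omega)$. The first case is the Schauder estimate. In the second, Poincar\'e's inequality on horizontal slices and Caccioppoli's inequality give $\|u\|_{0,r}\leq C\vartheta\|u\|_{0,4r}\leq\frac14\|u\|_{0,4r}$. We iterate this and use the Schauder estimate away from the vertex. In the third case, each component of $u$ solves a scalar equation, and we compare with a supporting half-space.
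\end{proof}

\subsection{H\"older estimates}

For equations, every H\"older exponent is transferred without loss.

\begin{cor}
Let $N=1$, $0<\beta\leq1$ and $K\geq1$, and let $\Omega$ be any open set. If \eqref{defK} holds with $(r/R)^\beta$ in place of $r/R$ for one of the operators $L_0$ and $L_\e$, then it holds for the other with the constant $C(d,\lambda)K$.
\end{cor}

\begin{proof}
Fix $r\leq R$ and an integer $n$ with $r/2<n\e\leq r$. The matrix $A(n\,\cdot)$ belongs to $\mathcal A$ and has the same homogenized matrix as $A$. Apply Theorem \ref{theoscal} to it in $\Omega/R$, with period $n\e/R$. By assumption, the Lipschitz constant of the first operator is then at most $K(2R/r)^{1-\beta}$.
\end{proof}

\end{document}
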